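\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{When must the wavefunction `collapse' in relational approaches to quantum mechanics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adlam has argued that the state of a system relative to a reference must be discontinuous when the two interact, because the reference is missing from its own description. I prove a sharp form of this claim, allowing the relative state to depend arbitrarily on hidden variables and on the history of the interaction. While the integrated interaction strength is below $\pi/2$, there is a pure relative state which obeys the Born rule and varies continuously with the interaction. At $\pi/2$, every pure relative state compatible with the external quantum description becomes discontinuous, and its limiting values at a single interaction include the outcome states of a complete measurement on $d$ levels, where $d$ is the smaller of the two dimensions. The number $d$ is optimal, and a description attaining it must exhibit a projective collapse. For descriptions without memory the threshold is exactly $\pi/4$, and self-reference makes a quantitative difference: with a qubit as reference, all jumps can be kept to an overlap of at least $1/3$ if the reference's own state may be consulted, whereas if it may not, large systems must jump between almost orthogonal states.
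\end{abstract}

\section{Introduction}

According to relational quantum mechanics \citep{Rovelli}, a quantum state describes a system $S$ relative to a reference $R$, and this state is updated in a `quantum event' when $S$ and $R$ interact. Critics have objected that the update is simply postulated, and imprecisely at that \citep{Mucino}. In reply, \citet{Adlam} has proposed an explanation. Since $R$ does not appear in the description relative to $R$, an interaction with $R$ cannot be modelled there, and so it must show up as a discontinuity. She concludes that the relative description is an approximation, valid for weak interactions, to an absolute description beyond the quantum formalism. She has since connected this picture with the relativization required by symmetries \citep{AdlamSym}.

The argument is informal, and it has a gap. Omitting $R$ does not by itself produce a discontinuity, for the reduced density matrix of $S$ omits $R$ and is always continuous. Nor does interacting with a reference: \citet{Chataignier} obtain unitary descriptions relative to interacting gauge frames. One might even hope that an absolute description would supply just what is needed to follow the relative state smoothly. Moreover, the argument does not say how strong the interaction must be, or why the discontinuity should resemble a projection. Adlam expects that a complete answer to the last question will require knowledge of the underlying absolute theory.

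In this article I will close the gap without assuming anything about the contents of that theory. Suppose that the relative state is more definite than the reduced state can be, and that it never allows an outcome which the reduced state rules out. Then it must depend discontinuously on the interaction. I will find the exact strength at which this happens and the exact number of branches that must appear, in every finite dimension. I will also show that in the most economical case the branches are orthogonal, so the projective form of collapse does not have to be put in by hand.

The closest earlier results concern the modal interpretation. \citet{BDV} and \citet{Donald} analyse the instability, near degeneracies, of one particular rule, which selects eigenspaces of the reduced state. The results here apply to every rule. The main tool is the fixed point argument of \citet{Gale} and \citet{Debreu}, which I transfer from the simplex to density matrices. Using topology to bound the size of a discontinuity goes back at least to \citet{Dubins}, whose bound for the two-sphere is the tetrahedral angle that reappears below, and topological arguments have been used for other quantum no-go theorems \citep{Gavorova}. To my knowledge the two theorems proved here are new.

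I begin in section \ref{setup} by defining relative descriptions and stating the main theorem. In section \ref{nogo} I prove that collapse is unavoidable and examine its form, and in section \ref{sharp} I show that the result cannot be improved. In section \ref{self} I isolate the contribution of self-reference. Finally, in section \ref{responses} I consider some responses and set out what has not been shown.

\section{What is a relative description? \label{setup}}

\subsection{Interactions}

Let $S$ and $R$ have Hilbert spaces $\mathbb C^m$ and $\mathbb C^n$, with $d=\min(m,n)\geq2$, and let them start in the product state $\Psi_0=e_1\otimes e_1$. An \emph{interaction} $h$ is a triple of integrable Hermitian functions $H_S(t),H_R(t),V(t)$ on $[0,1]$, giving the Hamiltonian $H_S\otimes I+I\otimes H_R+V$. Distances between interactions are measured in the $L^1$ norm. With $\hbar=1$, the \emph{strength} of $h$ is
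\[ s(h)=\int_0^1\|V(t)\|\,dt . \]
Write $\Psi(h)$ for the final joint state assigned by an external observer, $\rho(h)$ for its reduction to $S$, and $\psi(h)$ for the vector that $S$ would have reached had $V$ been zero. All three are continuous in $h$. An intermediate time $t$ is represented by switching the Hamiltonian off at $t$. The resulting interaction is continuous in $t$, so continuity in $h$ includes continuity in time.

I will need both directions of the speed limit of \citet{MT}. In the interaction picture the joint vector moves on the unit sphere with speed at most $\|V(t)\|$, so
\begin{equation}\label{speed}
\langle\psi(h)|\rho(h)|\psi(h)\rangle\geq\cos^2 s(h)\qquad\text{whenever } s(h)\leq\pi/2 .
\end{equation}
Conversely, let $\Psi,\Psi'$ be unit vectors with $\langle\Psi|\Psi'\rangle=\cos\theta$, where $0\leq\theta\leq\pi/2$, and put $\Phi=\Psi'-\cos\theta\,\Psi$. Then
\begin{equation}\label{drive}
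V=\frac{i\theta}{\sin\theta}\big(|\Phi\rangle\langle\Psi|-|\Psi\rangle\langle\Phi|\big)
\end{equation}
has norm $\theta$ and satisfies $e^{-iV}\Psi=\Psi'$. It depends continuously on $\Psi'$, with $V=0$ at $\theta=0$.

\subsection{Descriptions}

Let a random variable $\lambda$ stand for everything else on which the relative state may depend, including absolute facts, hidden variables and the noise driving any stochastic law. A \emph{description of rank $r$} assigns to each $\lambda$ and $h$ a density matrix $f_\lambda(h)$ on $\mathbb C^m$, the state of $S$ relative to $R$. It is measurable in $\lambda$ and satisfies three postulates:

\begin{enumerate}
\item \textbf{Independence:} the distribution of $\lambda$ is the same for every $h$.
\item \textbf{Definiteness:} $f_\lambda(h)$ has rank at most $r$, where $r<d$.
\item \textbf{Compatibility:} for each $h$, almost surely $\supp f_\lambda(h)\subseteq\supp\rho(h)$.
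\end{enumerate}

The usual case is $r=1$, in which $S$ has a wavefunction relative to $R$. I will call such a description \emph{pure}. Larger values of $r$ allow for collapses which are only partial.

\textbf{Compatibility} says that if the external observer gives probability zero to an outcome of a measurement on $S$, then so does $R$. For pure descriptions it is the criterion of \citet{BFM}. It is natural for anyone who accepts the cross-perspective links of \citet{CPL}, since otherwise $R$ could obtain an outcome, and pass it on to the external observer, which the latter had ruled out. It is much weaker than the \emph{Born rule}, by which I mean the condition $\mathbb E f_\lambda(h)=\rho(h)$ for all $h$. The impossibility results below do not assume the Born rule. Nor do they assume linearity, a preferred basis, or that any interaction counts as a measurement.

Call $\sigma$ a \emph{branch} of $f_\lambda$ at $h$ if there are interactions $h_j\to h$ with $f_\lambda(h_j)\to\sigma$. The branches are the relative states which remain possible when $\lambda$ is known exactly and $h$ is known to arbitrarily good finite precision. Since the state space is compact, $f_\lambda$ is continuous at $h$ exactly when it has only one branch there.

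\begin{theorem}\label{main}
Let $1\leq r<d$.
\begin{enumerate}
\item[(a)] There is a pure description obeying the Born rule which, for every $\lambda$, is continuous at every interaction of strength less than $\pi/2$.
\item[(b)] Every description of rank $r$ has, for almost every $\lambda$, an interaction of strength at most $\pi/2$, with a constant Hamiltonian, at which there are distinct branches $\sigma_1,\dots,\sigma_N$ and weights $p_i>0$ such that
\begin{equation}\label{frame}
\sum_{i=1}^N p_i\sigma_i=\frac{P}{d},\qquad \lceil d/r\rceil\leq N\leq d^2 .
\end{equation}
Here $P$ is a projector of rank $d$.
\item[(c)] There is a description of rank $r$ obeying the Born rule which, for every $\lambda$, has at most $\lceil d/r\rceil$ branches at every interaction.
\end{enumerate}
\end{theorem}

Thus the least number of branches with which we can describe all interactions of strength at most $s$ is exactly $1$ for $s<\pi/2$, and exactly $\lceil d/r\rceil$ for $s\geq\pi/2$. This is so whether or not we demand the Born rule.

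\section{Why is collapse unavoidable? \label{nogo}}

The idea is that density matrices form a convex body, and \textbf{Compatibility} requires each face of that body to be sent into itself. A continuous map of this kind must cover the whole body, including its centre. But \textbf{Definiteness} keeps the relative state away from the centre. So the map must tear, and the pieces at some tear must surround the centre.

\begin{lemma}\label{cover}
Let $D$ be the set of density matrices on $\mathbb C^k$, and let $Q\subseteq D$ contain a dense subset of the matrices of each rank. Suppose $g:Q\to D$ satisfies $\supp g(\rho)\subseteq\supp\rho$. For $\rho\in D$, let $B(\rho)$ be the set of limits of sequences $g(\rho_j)$ with $\rho_j\in Q$ and $\rho_j\to\rho$. Then every $\sigma\in D$ lies in the convex hull of $B(\rho)$ for some $\rho$.
\end{lemma}

\begin{proof}
The graph of $B$ is the closure of the graph of $g$, so it is compact. Each $B(\rho)$ contains a state supported in $\supp\rho$. To see this, approach $\rho$ through elements of $Q$ of the same rank, whose support projectors then converge to that of $\rho$, and take a limit point of the values of $g$.

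Suppose $\sigma$ lies in none of the convex hulls. Then for each $\rho$ there is a Hermitian $A_\rho$ with $\tr A_\rho(\tau-\sigma)>0$ for all $\tau\in B(\rho)$. By compactness of the graph, the same $A_\rho$ works throughout a neighbourhood of $\rho$. A partition of unity therefore gives a continuous Hermitian function $A$ on $D$ such that
\begin{equation}\label{sep}
\tr A(\rho)\tau>\tr A(\rho)\sigma\qquad\text{for all }\rho\in D,\ \tau\in B(\rho).
\end{equation}
Let $\Pi$ be the nearest-point projection onto $D$ in the Hilbert--Schmidt norm. By Brouwer's theorem there is a state with $\rho_*=\Pi(\rho_*-A(\rho_*))$. The nearest-point property gives $\tr A(\rho_*)(\tau-\rho_*)\geq0$ for all $\tau\in D$. Hence $\rho_*$ is supported in the lowest eigenspace of $A(\rho_*)$, and so is some $\tau\in B(\rho_*)$. This $\tau$ minimizes $\tr A(\rho_*)\tau$ over $D$, which contradicts (\ref{sep}).
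\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $k\leq d$. For each density matrix $\rho$ on the span of $e_1,\dots,e_k$, define
\begin{equation}\label{sweep}
\Psi_\rho=\sum_{j=1}^k\sqrt\rho\,e_j\otimes e_j .
\end{equation}
This unit vector has reduced state $\rho$ and is continuous in $\rho$, and $\langle\Psi_0|\Psi_\rho\rangle=\langle e_1|\sqrt\rho|e_1\rangle\geq0$. So (\ref{drive}) provides a constant interaction $h_\rho$, of strength at most $\pi/2$ and continuous in $\rho$, which takes $\Psi_0$ to $\Psi_\rho$.

Choose a countable set $Q$ as in Lemma \ref{cover}. By \textbf{Independence} and countability, almost every $\lambda$ satisfies \textbf{Compatibility} at $h_\rho$ for all $\rho\in Q$ at once. For such a $\lambda$ apply the lemma to $g(\rho)=f_\lambda(h_\rho)$, noting that every element of $B(\rho)$ is a branch at $h_\rho$.

Take $k=d$ and $\sigma=P/d$, where $P$ projects onto the span of $e_1,\dots,e_d$. Since $D$ has real dimension $d^2-1$, Carath\'eodory's theorem expresses $P/d$ as a mixture of $N\leq d^2$ branches. These are limits of states of rank at most $r$, so they have rank at most $r$. The operators $M_i=dp_i\sigma_i$ are positive and sum to $P$, so their eigenvalues are at most one. Therefore
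\begin{equation}\label{count}
d=\sum_i\tr M_i\leq\sum_i\operatorname{rank}M_i\leq Nr ,
\end{equation}
as required.
\end{proof}

\subsection{What form does the collapse take?}

The operators $M_i$ form a generalized measurement on a $d$-dimensional subspace. So although no measurement was mentioned in the postulates, the branches turn out to include the outcome states of one. We can say more. By the \emph{overlap} of two states I mean $\tr\sigma\sigma'$.

\begin{corollary}\label{form}
At the interaction given by Theorem \ref{main}(b):
\begin{enumerate}
\item[(i)] If there are exactly $d/r$ branches, they are the normalized projectors onto mutually orthogonal subspaces of dimension $r$.
\item[(ii)] Every state $\tau$ has overlap at most $1/d$ with some branch.
\item[(iii)] If the description is pure, two branches have overlap at most $1/(d+1)$. If no two have smaller overlap than this, the branches include $d^2$ states in the range of $P$ whose pairwise overlaps all equal $1/(d+1)$.
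\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) there is equality throughout (\ref{count}), so each $M_i$ is a projector of rank $r$. Projectors whose sum is a projector are orthogonal. For (ii), note that $\sum_ip_i\tr\tau\sigma_i=\tr\tau P/d\leq1/d$.

For (iii) we use the counting argument of \citet{Welch}. Let $c<1$ be the least overlap between the $\sigma_i$, and let $q=\sum_ip_i^2\geq1/N\geq1/d^2$. Squaring (\ref{frame}) and taking the trace gives
\[ \frac1d\geq q+(1-q)c\geq\frac1{d^2}+\Big(1-\frac1{d^2}\Big)c , \]
so $c\leq1/(d+1)$. Equality in the second step forces $N=d^2$, and equality in the first forces all the overlaps to equal $c$.
\end{proof}

Part (i) says that a pure description which branches as little as possible must somewhere branch into an orthonormal basis of a $d$-dimensional subspace. When $r$ divides $d$, the same economy gives the states of a coarse-grained projective measurement.

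Part (ii) gives exact content to the idea that the relative description breaks down. Even with full knowledge of $\lambda$ and arbitrarily good knowledge of $h$, no guess at the relative state is guaranteed to beat the average overlap $1/d$ of a random vector in the subspace.

Part (iii) shows that in large dimensions some jump is nearly total, however many branches we allow. The extremal configuration is a symmetric informationally complete measurement \citep{Renes}.

\section{Can we do any better? \label{sharp}}

\subsection{Below the threshold}

A continuous pure description is easy to find for $s<\pi/2$: by (\ref{speed}), the vector $\rho(h)\psi(h)$ never vanishes. The work lies in securing the Born rule while keeping continuity for \emph{every} $\lambda$. I will weight random vectors by their squared norms, as in the ensembles of \citet{GAP}, but choose vectors which never vanish, so that the weights can be produced by a flow using the method of \citet{Moser}.

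\begin{lemma}\label{lift}
Let $U$ be a Haar-random unitary on $\mathbb C^m$. For each density matrix $\rho$ and unit vector $a$ with $\langle a|\rho|a\rangle>0$, there is a pure state $L_U(\rho,a)$, supported in $\supp\rho$, which is continuous in $(U,\rho,a)$, does not depend on the phase of $a$, and satisfies $\mathbb E L_U(\rho,a)=\rho$.
\end{lemma}

\begin{proof}
Put
\[ v=\frac{\rho a}{\sqrt{\langle a|\rho|a\rangle}},\qquad\rho'=\rho-|v\rangle\langle v| . \]
The Cauchy--Schwarz inequality gives $0\leq\rho'\leq\rho$, and $\rho'a=0$. For $x$ in the unit sphere of $\mathbb C^m$, with uniform probability measure $\mu$, define
\[ \chi(x)=v+\sqrt{m\rho'}\,x,\qquad w(x)=\|\chi(x)\|^2 . \]
Then $\chi(x)\in\supp\rho$. Also $w>0$ everywhere, because $\langle a|\chi(x)\rangle=\sqrt{\langle a|\rho|a\rangle}$. Since $\int x\,d\mu=0$ and $\int|x\rangle\langle x|\,d\mu=I/m$, we have
\begin{equation}\label{mean}
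\int|\chi(x)\rangle\langle\chi(x)|\,d\mu(x)=\rho,\qquad\int w\,d\mu=1 .
\end{equation}

The function $1-w$ is a sum of spherical harmonics of degrees one and two. So $\Delta u=1-w$ has a unique solution $u$ in the same finite-dimensional space, depending linearly on $1-w$. For $0\leq t\leq1$ let $w_t=1-t+tw>0$ and $Z_t=\nabla u/w_t$. Then
\[ \partial_tw_t+\operatorname{div}(w_tZ_t)=w-1+\Delta u=0 , \]
so the time-one flow $T$ of $Z_t$ carries $\mu$ to $w\mu$. The field $Z_t$ is smooth on a compact manifold and depends continuously on $(\rho,a)$, together with its derivatives. Hence $T(x)$ is jointly continuous in $(x,\rho,a)$.

Let $L_U(\rho,a)$ be the projector onto $\chi(T(Ua))$. The vector $Ua$ has distribution $\mu$, so $T(Ua)$ has distribution $w\mu$, and (\ref{mean}) gives $\mathbb EL_U=\rho$.

Finally, replace $a$ by $za$ with $|z|=1$. The new functions satisfy $\tilde\chi(zx)=z\chi(x)$ and $\tilde w(zx)=w(x)$. Multiplication by $z$ is an isometry of the sphere, so $\tilde T(zx)=zT(x)$. Thus $\chi(T(Ua))$ is only multiplied by $z$.
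\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
On the open set $s(h)<\pi/2$ take $f_U(h)=L_U(\rho(h),\psi(h))$, which is well defined by (\ref{speed}). For the remaining interactions use the pure description constructed in the next subsection.
\end{proof}

This description reduces to unitary evolution when $V=0$, and by (\ref{speed}) its mean overlap with the unitary prediction is at least $\cos^2s$. It thus realizes the picture of a weak interaction as a small random disturbance of unitary evolution.

\subsection{Above the threshold \label{race}}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $X(h)$ be the coefficient matrix of $\Psi(h)$ if $n\leq m$, and $\sqrt{\rho(h)}$ otherwise. In both cases $X$ is a continuous $m\times d$ matrix with $XX^\dagger=\rho$. Split the coordinates of $\mathbb C^d$ into $N=\lceil d/r\rceil$ blocks of size at most $r$, with projectors $P_j$, and put $p_j=\tr XP_jX^\dagger$.

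Let $\lambda=(E_1,\dots,E_N)$ consist of independent exponential variables of mean one. Choose the least $j$ which maximizes $p_j/E_j$, and set
\[ f_\lambda(h)=XP_jX^\dagger/p_j . \]
This state has rank at most $r$. The variable $E_j/p_j$ is exponential with rate $p_j$, so $j$ is chosen with probability $p_j$, and the Born rule follows.

The chosen index always satisfies $p_j\geq E_j/\sum_iE_i>0$. Along any sequence converging to $h$ we can pass to a subsequence on which $j$ is constant, and this bound keeps the denominator away from zero. So every branch at $h$ is one of the at most $N$ states $XP_jX^\dagger/p_j$ evaluated at $h$.
\end{proof}

For $n\leq m$ this is the textbook update, conditioned on a fixed variable of $R$, so the textbook collapse has the fewest branches that any theory could have. For $r=1$ it also attains the bound of Corollary \ref{form}(ii). Indeed, the complex plank theorem \citep{Ball} states that for any $N$ unit vectors $v_j$ in a complex Hilbert space there is a unit vector $z$ with $|\langle z|v_j\rangle|^2\geq1/N$ for all $j$. So at every interaction there is a pure guess whose overlap with every branch is at least $1/d$.

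\section{Does self-reference matter? \label{self}}

So far we have used the absence of $R$ only in the sense that the relative state is a state of $S$ alone. The rule which produces that state was free to consult anything, including the state of $R$. It is therefore worth asking whether a stricter ban on self-reference adds anything.

Call a description \emph{memoryless} if $f_\lambda(h)=F_\lambda(\Psi(h))$ for some function $F_\lambda$ of the present joint state, taken up to phase. Call it \emph{self-blind} if, in addition, $F_\lambda(\Psi)$ depends only on the reduced state of $S$. A self-blind description is thus unchanged by any unitary acting on $R$ alone. In this section branches and continuity refer to $F_\lambda$ as a function of the joint state.

Note that every state of Schmidt rank at most two can be reached with strength at most $\pi/4$. We first use $H_S$ and $H_R$ to move to the leading product vector in its Schmidt decomposition, which is at an angle of at most $\pi/4$ from the target, and then apply (\ref{drive}).

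\begin{theorem}\label{blind}
The following hold for pure descriptions.
\begin{enumerate}
\item[(a)] There is a self-blind description obeying the Born rule which, for every $\lambda$, is continuous at every state reachable with strength less than $\pi/4$.
\item[(b)] Every memoryless description has, for almost every $\lambda$, two branches with overlap at most $1/3$ at some state reachable with strength at most $\pi/4$. For any $\epsilon>0$ it is also discontinuous in time during some interaction of strength less than $\pi/4+\epsilon$.
\item[(c)] If $d=2$, there is a memoryless description in which any two branches at the same state have overlap at least $1/3$.
\item[(d)] For every $\epsilon>0$ there is an $m_0$ with the following property. If $m\geq m_0$ and $n\geq2$, every self-blind description has, for almost every $\lambda$, two branches with overlap at most $\epsilon$ at some state reachable with strength at most $\pi/4$.
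\end{enumerate}
\end{theorem}

The significant comparison is between (c) and (d) when $R$ is a single qubit. If its own state may be consulted, the best guaranteed overlap is exactly $1/3$, however large $S$ is. If not, it tends to zero as $S$ grows. So the stricter ban is not needed to produce a discontinuity, but it does turn a limited jump into an almost total one. Part (c) also shows that Corollary \ref{form}(iii) is sharp for $d=2$.

\subsection{The threshold}

\begin{proof}[Proof of (a) and (b)]
By (\ref{speed}), a strength below $\pi/4$ leaves the largest eigenvalue of $\rho$ above $1/2$. On this open set of states the corresponding eigenvector $a$ is unique up to phase, and its ray is continuous in $\rho$, so we can use $L_U(\rho,a)$. Elsewhere use the rule of section \ref{race} with $X=\sqrt\rho$ and $m$ blocks of size one. This proves (a).

For (b), apply Lemma \ref{cover} to $g(\rho)=F_\lambda(\Psi_\rho)$, with $k=2$ in (\ref{sweep}). The calculation in Corollary \ref{form}(iii) gives branches $\sigma,\sigma'$ with overlap at most $1/3$ at some state $\Psi_*$. Both are limits along states of Schmidt rank at most two.

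Now choose such states $\Psi_j\to\Psi_*$, $j\geq1$, with $F_\lambda(\Psi_j)$ tending to $\sigma$ for odd $j$ and to $\sigma'$ for even $j$. By thinning the sequence, arrange that the angles between consecutive rays sum to less than $\epsilon$. Reach $\Psi_1$ at time $1/2$ with strength at most $\pi/4$. Then use a rescaled copy of (\ref{drive}) to move from the ray of $\Psi_j$ to that of $\Psi_{j+1}$ between the times $1-2^{-j}$ and $1-2^{-j-1}$. The total strength is less than $\pi/4+\epsilon$, and the relative state has no limit as $t\to1$.
\end{proof}

\subsection{With self-reference}

\begin{proof}[Proof of (c)]
Take the $m\times2$ matrix $X$ of section \ref{race}, and let $b$ be the Bloch vector of the qubit state $\tau=X^\dagger X$. When $n=2$, this is the transpose of the reduced state of $R$. Let $u_1,\dots,u_4$ be unit vectors pointing to the vertices of a regular tetrahedron, so that $u_i\cdot u_j=-1/3$ for $i\neq j$. Choose the least $i$ which maximizes $u_i\cdot b$. The maximum is non-negative, since the $u_i$ sum to zero. Put
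\[ t=\max(0,1-2|b|),\qquad y_i=tu_i+b\neq0 , \]
and let $\xi$ be a unit vector whose Bloch vector points along $y_i$. Define the relative state to be the ray of $X\tau^{-1/2}\xi$ if $|b|<1$, and of $X\xi$ if $|b|=1$. It lies in the range of $X$, so \textbf{Compatibility} holds.

For $|b|>1/2$ the vector $\xi$ is the leading eigenvector of $\tau$. Both formulas then give the ray of $X\xi$, which is continuous.

For $|b|\leq1/2$ the matrix $X\tau^{-1/2}$ is an isometry, continuous in $X$. The branches are therefore images under this isometry of states pointing along $y_i$, for indices $i$ which maximize $u_i\cdot b$. For two such indices, put $\kappa=2t\,u_i\cdot b+|b|^2\geq0$. The angle $\gamma$ between $y_i$ and $y_j$ satisfies
\[ \cos\gamma=\frac{\kappa-t^2/3}{\kappa+t^2}\geq-\frac13 , \]
so the overlap $(1+\cos\gamma)/2$ is at least $1/3$.
\end{proof}

\subsection{Without self-reference}

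For (d) I will use a Borsuk--Ulam theorem for $p$-groups \citep{Bartsch}, in the form given in Lemma 1 of \citet{DK}:

\begin{quote}
Let $G$ be a finite $p$-group and $W$ a finite-dimensional real representation of $G$. There is an integer $N(G,W)$ such that, if $G$ acts freely on a sphere of dimension at least $N(G,W)$, every continuous equivariant map from that sphere to $W$ takes some value which is fixed by $G$.
\end{quote}

\begin{proof}[Proof of (d)]
Let $q\geq4$ be a power of two and let $0<\eta<\pi/4$. Let $G\subset SU(2)$ be the group of order $4q$ generated by
\[ \begin{pmatrix}e^{i\pi/q}&0\\0&e^{-i\pi/q}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \]
Its action on the Bloch sphere includes half-turns about $q$ horizontal axes, spaced at angles $\pi/q$. Any point $a$ is sent to $-a$ by the half-turn about a horizontal axis perpendicular to $a$, and one of our axes is within $\pi/2q$ of that one. Hence each orbit $Ga$ contains a point within angle $\pi/q$ of $-a$.

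Fix a finite $G$-invariant subset $A$ of the Bloch sphere which comes within angle $\eta$ of every point. Let $W=\mathbb R^A$, with $G$ permuting the coordinates. Neither $G$ nor $W$ depends on $m$.

Let $\Sigma$ be the set of $m\times2$ matrices formed by stacking $M=\lfloor m/2\rfloor$ blocks
\[ \begin{pmatrix}\alpha_j&-\bar\beta_j\\ \beta_j&\bar\alpha_j\end{pmatrix},\qquad\sum_{j=1}^M(|\alpha_j|^2+|\beta_j|^2)=1 , \]
with an extra zero row if $m$ is odd. This is a sphere of dimension $4M-1$, and $X^\dagger X=I$ for each $X\in\Sigma$. The group $G$ acts on it freely and isometrically by $g\cdot X=Xg^{-1}$. Regard $X/\sqrt2$ as the coefficient matrix of a joint state, using two levels of $R$. This state has Schmidt rank two, and its reduced state $XX^\dagger/2$ is unchanged by $G$. So the relative state $F_\lambda(X)$ of a self-blind description is also unchanged by $G$.

Take a countable dense $G$-invariant set $\Sigma_0\subset\Sigma$, and any $\lambda$ which satisfies \textbf{Compatibility} throughout $\Sigma_0$. For $X\in\Sigma_0$, the matrix $X^\dagger F_\lambda(X)X$ is a pure qubit state. Its Bloch vector $\nu(X)$ satisfies $\nu(g\cdot X)=g\,\nu(X)$.

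For $a\in A$, let $C_a$ be the closure of the set of $X\in\Sigma_0$ for which $\nu(X)$ is within $\eta$ of $a$. These finitely many closed sets cover $\Sigma$, and $C_{ga}=g\cdot C_a$. Put $\delta_a(X)=\min(1,\operatorname{dist}(X,C_a))$, with the value $1$ if $C_a$ is empty. Then $X\mapsto(\delta_a(X))_{a\in A}$ is a continuous equivariant map from $\Sigma$ to $W$.

If $4M-1\geq N(G,W)$, there is therefore a point $X_*$ at which $\delta_a(X_*)$ is constant on each orbit in $A$. Some $C_a$ contains $X_*$, and it follows that $X_*\in C_{ga}$ for every $g$. So $\nu$ has limiting values at $X_*$ within $\eta$ of every point of $Ga$, and two of these make an angle of at least $\pi-\pi/q-2\eta$. The isometry $X_*$ maps the corresponding qubit states to branches of $F_\lambda$, whose overlap is at most $\sin^2(\pi/2q+\eta)$. Choosing $q$ and $\eta$ to make this at most $\epsilon$ completes the proof.
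\end{proof}

\section{Responses \label{responses}}

\paragraph{Is this the right kind of discontinuity?}

Theorem \ref{main}(b) concerns the dependence of the relative state on the interaction. It does not say that probabilities are discontinuous, or that a description with memory must jump in time. So there is no conflict with diffusive models of collapse \citep{Gisin}, or with Adlam's view that quantum events take time. What it says is that, however the randomness is generated, an arbitrarily small change in the interaction must sometimes decide between very different outcomes. Discontinuity in time is established only for memoryless descriptions, by Theorem \ref{blind}(b).

\paragraph{Are the singular interactions too rare to matter?}

Their location depends on $\lambda$, and any given interaction may be singular with probability zero. But at finite resolution they leave a trace that does not depend on $\lambda$. Take a pure description, $k=2$ in (\ref{sweep}) and $0<\epsilon\leq1$. The interaction $h_\rho$ is a Lipschitz function of $\sqrt\rho$, which lies on a three-dimensional sphere. So these interactions can be covered by $C\epsilon^{-3}$ open balls of radius $\epsilon$, for an absolute constant $C$. For almost every $\lambda$, one of the balls contains two interactions $h_\rho,h_{\rho'}$, with $\rho,\rho'\in Q$, whose relative states have overlap less than $1/2$. Hence some \emph{fixed} ball contains such a pair with probability at least $\epsilon^3/C$.

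\paragraph{Could an absolute description remove the collapse?}

It could not. Suppose that an absolute state $x_\lambda(h)$, in any space at all, depends continuously on the interaction, and that the relative state is a function of it. If the three postulates hold, Theorem \ref{main}(b) shows that this function is discontinuous. I have not proved Adlam's further claim that quantum mechanics is incomplete. But the theorem constrains her proposed completion in advance: either the absolute dynamics or the passage from absolute to relative facts must be singular.

\paragraph{Could we deny a postulate?}

Without \textbf{Definiteness} we can take $f_\lambda=\rho$, which is continuous, but then $R$ never knows more about $S$ than an outsider does. The unitary descriptions of \citet{Chataignier} escape differently: their relative Hilbert space is isomorphic to the whole physical Hilbert space, so no physical degree of freedom is omitted. Those who forbid all comparisons between perspectives will reject \textbf{Compatibility}, and a retrocausal theory might reject \textbf{Independence}. The theorems are silent about those views.

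\paragraph{What is left open?}

The descriptions I have constructed serve to show that the bounds are sharp, and are not offered as solutions to the measurement problem. Where they obey the Born rule they do so for the relative state at a single time, and I have not shown that they give stable records or cross-perspective links. A theory which demands these things may need to collapse below the thresholds found here. Corollary \ref{form}(i) explains why a basis appears but does not say which. Finally, I have not determined the best pairwise overlap in Corollary \ref{form}(iii) for $d\geq3$, or an explicit value of $m_0$.

\section{Conclusion}

The claim that a relative description must become discontinuous under interaction with its reference can be proved from three weak postulates, and it survives the addition of arbitrary absolute facts. The accuracy of unitary evolution declines gradually, as Adlam suggests, but there is an exact point at which continuous description ceases to be possible: a strength of $\pi/2$ in general, and $\pi/4$ for descriptions without memory. From $\pi/2$ onwards a pure description needs $d$ branches, and if it uses no more than that, it must somewhere undergo a projective collapse.

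The explanation in terms of self-reference turns out to have two parts. The discontinuity itself follows from assigning a definite state to $S$ alone. Forbidding a memoryless description to consult the state of its reference has a further effect, which is that even a single qubit can then force an almost total collapse of a large system.

\begin{thebibliography}{99}

\bibitem[Adlam(2026a)]{Adlam} E. Adlam. Why does the wavefunction `collapse' in relational approaches to quantum mechanics? arXiv:2604.12094, 2026.

\bibitem[Adlam(2026b)]{AdlamSym} E. Adlam. What is the connection between quantum relationality and symmetry-based relationality? arXiv:2611.02219, 2026.

\bibitem[Adlam and Rovelli(2023)]{CPL} E. Adlam and C. Rovelli. Information is physical: cross-perspective links in relational quantum mechanics. \emph{Philosophy of Physics} 1(1), 2023.

\bibitem[Bacciagaluppi et~al.(1995)]{BDV} G. Bacciagaluppi, M. J. Donald and P. E. Vermaas. Continuity and discontinuity of definite properties in the modal interpretation. \emph{Helvetica Physica Acta} 68, 679, 1995.

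\bibitem[Ball(2001)]{Ball} K. Ball. The complex plank problem. \emph{Bulletin of the London Mathematical Society} 33, 433, 2001.

\bibitem[Bartsch(1992)]{Bartsch} T. Bartsch. On the existence of Borsuk--Ulam theorems. \emph{Topology} 31, 533, 1992.

\bibitem[Brun et~al.(2002)]{BFM} T. A. Brun, J. Finkelstein and N. D. Mermin. How much state assignments can differ. \emph{Physical Review A} 65, 032315, 2002.

\bibitem[Chataignier and Smith(2026)]{Chataignier} L. Chataignier and A. R. H. Smith. Interacting quantum reference frames. arXiv:2610.28732, 2026.

\bibitem[Debreu(1956)]{Debreu} G. Debreu. Market equilibrium. \emph{Proceedings of the National Academy of Sciences} 42, 876, 1956.

\bibitem[Dol'nikov and Karasev(2011)]{DK} V. L. Dol'nikov and R. N. Karasev. Dvoretzky type theorems for multivariate polynomials and sections of convex bodies. \emph{Geometric and Functional Analysis} 21, 301, 2011. arXiv:1009.0392.

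\bibitem[Donald(1998)]{Donald} M. J. Donald. Discontinuity and continuity of definite properties in the modal interpretation. In D. Dieks and P. E. Vermaas (eds.), \emph{The Modal Interpretation of Quantum Mechanics}. Kluwer, 1998.

\bibitem[Dubins and Schwarz(1981)]{Dubins} L. Dubins and G. Schwarz. Equidiscontinuity of Borsuk--Ulam functions. \emph{Pacific Journal of Mathematics} 95, 51, 1981.

\bibitem[Gale(1955)]{Gale} D. Gale. The law of supply and demand. \emph{Mathematica Scandinavica} 3, 155, 1955.

\bibitem[Gavorov\'a(2021)]{Gavorova} Z. Gavorov\'a. Topologically driven no-superposing theorem with a tight error bound. arXiv:2111.02391, 2021.

\bibitem[Gisin and Percival(1992)]{Gisin} N. Gisin and I. C. Percival. The quantum-state diffusion model applied to open systems. \emph{Journal of Physics A} 25, 5677, 1992.

\bibitem[Goldstein et~al.(2006)]{GAP} S. Goldstein, J. L. Lebowitz, R. Tumulka and N. Zangh\`i. On the distribution of the wave function for systems in thermal equilibrium. \emph{Journal of Statistical Physics} 125, 1193, 2006.

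\bibitem[Mandelstam and Tamm(1945)]{MT} L. Mandelstam and I. Tamm. The uncertainty relation between energy and time in non-relativistic quantum mechanics. \emph{Journal of Physics (USSR)} 9, 249, 1945.

\bibitem[Moser(1965)]{Moser} J. Moser. On the volume elements on a manifold. \emph{Transactions of the American Mathematical Society} 120, 286, 1965.

\bibitem[Muci\~no et~al.(2022)]{Mucino} R. Muci\~no, E. Okon and D. Sudarsky. Assessing relational quantum mechanics. \emph{Synthese} 200, 399, 2022.

\bibitem[Renes et~al.(2004)]{Renes} J. M. Renes, R. Blume-Kohout, A. J. Scott and C. M. Caves. Symmetric informationally complete quantum measurements. \emph{Journal of Mathematical Physics} 45, 2171, 2004.

\bibitem[Rovelli(1996)]{Rovelli} C. Rovelli. Relational quantum mechanics. \emph{International Journal of Theoretical Physics} 35, 1637, 1996.

\bibitem[Welch(1974)]{Welch} L. R. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Transactions on Information Theory} 20, 397, 1974.

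\end{thebibliography}

\end{document}
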